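\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\DqR}{\Delta^{\text{\tiny qR}}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Norms of multivariable $q$-Racah polynomials]
{Norms of multivariable $q$-Racah polynomials\\ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of the orthogonality relations and the norm
formula of van Diejen and Stokman for the multivariable $q$-Racah
polynomials, with no condition on the parameters other than the truncation
condition. Summation by parts with Rains' first order difference operators
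removes a full column from the indexing partition. When there is no such
column, it allows one to deform the parameters until the measure is
concentrated on a face of the grid, where one variable drops out. The norm
of the unit polynomial is evaluated along the way. No Pieri formulas,
duality, Hecke algebras, interpolation polynomials or contour integrals
are used.
\end{abstract}

\maketitle

\section{Introduction}
In 1996, van Diejen and Stokman \cite{DS} found a multivariable version of
the $q$-Racah polynomials of Askey and Wilson \cite{AW}. Their main result
has two parts. Under a truncation condition on the parameters,
Koornwinder's polynomials \cite{K} are orthogonal on a finite grid
\cite[Theorem~3.2]{DS}, and their squared norms, relative to that of the
unit polynomial, are given by an explicit product \cite[Theorem~4.1]{DS}.
The second part is by far the harder one. It was derived from the Pieri
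formulas of \cite{D1}, which for general parameters rest on the duality
theorem that Sahi proved with the double affine Hecke algebra \cite{Sa}.
Stokman \cite{St} later deduced both parts from their continuous
counterparts by a multidimensional residue calculus, and Rains \cite{R1}
treated them by means of Okounkov's interpolation polynomials and
multivariable hypergeometric transformations.

The simplest earlier approach to the norms that we know of, and the one
closest to ours, is a second proof by Rains \cite{R2}, written for the
continuous measure. It starts from adjoint pairs of first order difference
operators that shift the parameters (for one variable, cf.\ Kalnins and
Miller \cite{KM}). As Rains points out, the resulting recurrences leave an
unknown function of $q$, $t$ and $t_0t_1t_2t_3$ in the norm whenever the
last part of the partition is zero. To find this function he constructs a
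second family of operators. These are contour integral operators, and their
action on polynomials is obtained from a generalization of a multiple beta
integral of Gustafson. The outcome then still has to be transferred to the
discrete measure.

The point of the present paper is that this second stage can be omitted.
Since the unknown function depends on the $t_r$ only through their product,
we are free to compute it at $t_0t_2=1$. There the discrete weights vanish
off one face of the grid, and on that face they are the weights for one
variable fewer. The induction therefore closes with the difference operators
alone, and it involves finite sums only. The one result about the polynomials
that we quote is Koornwinder's triangularity lemma, which is needed to
define them.

Several ingredients are borrowed, although they are proved here in the form
in which they are used. Orthogonality comes from the symmetry of
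Koornwinder's operator, as in \cite{K,DS}. The first order operators, their
leading terms and the factorization behind their adjointness are due to
Rains \cite{R1,R2}. He also combines a parameter shift with a degenerate
special case to evaluate the total mass of the continuous measure
\cite{R2}, and the loss of a variable at $t_0t_2=1$ reflects a symmetry of
his lifted Koornwinder polynomials \cite[Section~7]{R1}. The view of the
weights as terms of a sum over $\mathbb{Z}^n$, and the first evaluation of
their sum, are due to van Diejen \cite{D2}. What we add is the use of the
specialization $t_0t_2=1$ on the grid to determine all the norms.

The polynomials are defined in Section~\ref{sec2}, and their discrete
orthogonality is proved in Section~\ref{sec3}. Section~\ref{sec4} contains
the norm formula and the induction that proves it. Two computations are
placed at the end: the summation by parts for the first order operators
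(Appendix~\ref{appa}), and the two norms from which the induction starts
(Appendix~\ref{appb}).

\begin{note}
The base of all shifted factorials is $q$. We write
$(y)_\infty=\prod_{i\geq 0}(1-yq^i)$ and $(y)_m=(y)_\infty/(yq^m)_\infty$
for $m\in\mathbb{Z}$, and several arguments indicate a product. For
$z=(z_1,\ldots,z_n)$ we put $z^\mu=z_1^{\mu_1}\cdots z_n^{\mu_n}$, whereas
$zq^\mu=(z_1q^{\mu_1},\ldots,z_nq^{\mu_n})$ and
$z^{-1}=(z_1^{-1},\ldots,z_n^{-1})$. The unit vectors are $e_1,\ldots,e_n$,
and $\omega=e_1+\cdots+e_n$, $|\mu|=\mu_1+\cdots+\mu_n$. Unless otherwise
indicated, $j,k$ run over $1,\ldots,n$, the indices $r,s$ over $0,1,2,3$,
and $\alpha$ over the vectors $e_j\pm e_k$ with $j<k$.
\end{note}

\section{Multivariable Askey-Wilson polynomials}\label{sec2}
Let $W$ be the group generated by the permutations and inversions of
$z_1,\ldots,z_n$, and let $\mathcal{H}^W$ be the space of $W$-invariant
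Laurent polynomials. It has a basis of orbit sums
$m_\lambda=\sum_{\mu\in W\lambda}z^\mu$, indexed by
\[
\Lambda=\{\lambda\in\mathbb{Z}^n \mid
\lambda_1\geq\cdots\geq\lambda_n\geq 0\}.
\]
We write $\mu\leq\lambda$ if
$\mu_1+\cdots+\mu_k\leq\lambda_1+\cdots+\lambda_k$ for all $k$. The
parameters are $q,t,t_0,t_1,t_2,t_3$, and we abbreviate
\[
u=t_0t_1t_2t_3 .
\]
Koornwinder's operator is
\begin{equation}\label{D}
D=\sum_j\bigl(V_j(z)(T_j-1)+V_j(z^{-1})(T_j^{-1}-1)\bigr),
\end{equation}
where $(T_jf)(z)=f(zq^{e_j})$ and
\[
V_j(z)=\frac{\prod_r(1-t_rz_j)}{(1-z_j^2)(1-qz_j^2)}
\prod_{k\neq j}\frac{(1-tz_jz_k)(1-tz_j/z_k)}{(1-z_jz_k)(1-z_j/z_k)} .
\]
The triangularity lemma (\cite[Lemma~5.2]{K}; see also
\cite[Section~2]{St}) says that $Dm_\lambda$ is a linear combination of the
$m_\mu$ with $\mu\leq\lambda$, that the coefficients are polynomials in
$q^{\pm1},t,t_0,\ldots,t_3$, and that the coefficient of $m_\lambda$ is
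\begin{equation}\label{E}
E_\lambda=\sum_j\bigl(q^{-1}u\,t^{2n-j-1}(q^{\lambda_j}-1)
+t^{j-1}(q^{-\lambda_j}-1)\bigr).
\end{equation}
The $E_\lambda$ are pairwise distinct when $q,t,u$ are algebraically
independent.

\begin{definition}
For $\lambda\in\Lambda$, the \emph{multivariable Askey-Wilson polynomial}
$p_\lambda$ is the solution of $Dp_\lambda=E_\lambda p_\lambda$ of the form
$m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu$.
\end{definition}

In solving this triangular system one divides only by differences
$E_\lambda-E_\mu$. Hence the denominators of the $c_{\lambda\mu}$ involve
only $q$, $t$ and $u$.

From now on the lexicographic order, which refines $\leq$, will be enough.
In an expression $c\,m_\lambda+\cdots$, the dots stand for a linear
combination of the $m_\mu$ with $\mu$ lexicographically smaller than
$\lambda$.

\section{Discrete orthogonality}\label{sec3}
Fix an integer $N\geq 0$ and impose the truncation condition
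\begin{equation}\label{trunc}
t_0t_1t^{n-1}=q^{-N}.
\end{equation}
In \cite{DS} any two of the $t_r$ may play the roles of $t_0$ and $t_1$.
This is only a relabeling, because $D$ is symmetric in the $t_r$.

As in \cite{DS}, the theorems below are identities between rational
functions of the free parameters $q,t,t_0,t_2,t_3$. They thus hold at all
parameter values where their terms are regular. To prove them we may, and
do, take the parameters to be \emph{generic}: $0<q<1$, and
$q,t,t_0,t_2,t_3$ are algebraically independent over $\mathbb{Q}$. Then
$q,t,u$ are algebraically independent as well.

The grid consists of the points $\tau q^\nu$ with $\nu$ in
$\Lambda_N=\{\nu\in\Lambda\mid\nu_1\leq N\}$. Here $\tau$ and its dual
$\hat\tau$ are given by
\[
\tau_j=t^{n-j}t_0,\qquad \hat\tau_j=t^{n-j}(u/q)^{1/2}.
\]
The weights are $\DqR(\nu)=1/(C_+(\nu)C_-(\nu))$, with
\begin{align}
C_+(\nu)&=\hat\tau^{\nu}
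\prod_\alpha\frac{(\tau^\alpha)_{\alpha\cdot\nu}}
                 {(t\tau^\alpha)_{\alpha\cdot\nu}}
\prod_j\frac{(\tau_j^2)_{2\nu_j}}{\prod_r(t_r\tau_j)_{\nu_j}},\label{C+}\\
C_-(\nu)&=\hat\tau^{\nu}
\prod_\alpha\frac{(q\tau^\alpha/t)_{\alpha\cdot\nu}}
                 {(q\tau^\alpha)_{\alpha\cdot\nu}}
\prod_j\frac{\prod_r(q\tau_j/t_r)_{\nu_j}}{(q\tau_j^2)_{2\nu_j}}.\label{C-}
\end{align}
They define a bilinear form on $\mathcal{H}^W$:
\begin{equation}\label{form}
\langle f,g\rangle=\sum_{\nu\in\Lambda_N}
f(\tau q^\nu)\,g(\tau q^\nu)\,\DqR(\nu).
\end{equation}

\begin{theorem}\label{ortho}
Under condition \eqref{trunc}, $\langle p_\lambda,p_\mu\rangle=0$ for all
distinct $\lambda,\mu\in\Lambda$.
\end{theorem}

We shall avoid boundary terms, here and in Appendix~\ref{appa}, by writing
\eqref{form} as a sum over $\mathbb{Z}^n$. Koornwinder's weight function is
the $W$-invariant meromorphic function
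$\Delta(z)=\Delta_+(z)\Delta_+(z^{-1})$, where
\begin{equation}\label{Delta+}
\Delta_+(z)=\prod_\alpha\frac{(z^\alpha)_\infty}{(tz^\alpha)_\infty}
\prod_j\frac{(z_j^2)_\infty}{\prod_r(t_rz_j)_\infty}.
\end{equation}

\begin{lemma}\label{weight}
For every $\nu\in\mathbb{Z}^n$, the quotient $\Delta(xq^\nu)/\Delta(x)$ is a
rational function of $x$ that is regular at $x=\tau$. Its value there is
$\DqR(\nu)\neq0$ if $\nu\in\Lambda_N$, and zero otherwise.
\end{lemma}

\begin{proof}
Let $C_\pm(\nu;x)$ be the expressions \eqref{C+}, \eqref{C-} with $x$ in
place of $\tau$ and with $\hat\tau$ unchanged. Then
\[
\frac{\Delta_+(x)}{\Delta_+(xq^\nu)}=\hat\tau^{-\nu}C_+(\nu;x),\qquad
\frac{\Delta_+(x^{-1})}{\Delta_+(x^{-1}q^{-\nu})}=\hat\tau^{\nu}C_-(\nu;x).
\]
The first equality is the definition of $(y)_m$. For the second, use
$(1/y)_{-m}=(-y)^mq^{m(m+1)/2}/(qy)_m$. This produces a factor
$t^{\alpha\cdot\nu}$ for each $\alpha$ and a factor $(u/q)^{\nu_j}$ for each
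$j$, and their product is $\hat\tau^{2\nu}$. So the quotient equals
$1/(C_+(\nu;x)C_-(\nu;x))$.

A factorial $(y)_m$ is finite and nonzero unless $y\in q^{\mathbb{Z}}$. By
genericity, the only factorials in the quotient whose arguments lie in
$q^{\mathbb{Z}}$ at $x=\tau$ are those in
\[
\frac{(t_1x_1)_{\nu_1}}
{(qx_n/t_0)_{\nu_n}\prod_{j<n}\bigl(qx_j/(tx_{j+1})\bigr)_{\nu_j-\nu_{j+1}}}.
\]
At $x=\tau$ the argument in the numerator is $q^{-N}$, and those in the
denominator are $q$. Now $(y)_m$ is regular at $y=q^{-N}$ and vanishes there
exactly when $m>N$, while $1/(y)_m$ is regular at $y=q$ and vanishes there
exactly when $m<0$.
\end{proof}

Let $F=h\Delta$, where $h$ is a rational function that is regular at all
points of $\tau q^{\mathbb{Z}^n}$. By the lemma,
\begin{equation}\label{J}
J(F):=\sum_{\nu\in\mathbb{Z}^n}
\left.\frac{F(xq^\nu)}{\Delta(x)}\right|_{x=\tau}
=\sum_{\nu\in\Lambda_N}h(\tau q^\nu)\,\DqR(\nu).
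\end{equation}
In particular $\langle f,g\rangle=J(fg\Delta)$. Relabeling $\nu$ in the
first sum shows that $J(T_jF)=J(F)$. The coefficients of $D$ are regular on
$\tau q^{\mathbb{Z}^n}$, since none of the $\tau_j^2$ and $\tau^\alpha$ lies
in $q^{\mathbb{Z}}$.

\begin{proof}[Proof of Theorem~\ref{ortho}]
From \eqref{Delta+} we read off that
$V_1(z)=\Delta_+(zq^{e_1})/\Delta_+(z)$. Hence for $j=1$ both sides of
\[
\Delta(z)V_j(z)=T_j\bigl(\Delta(z)V_j(z^{-1})\bigr)
\]
equal $\Delta_+(zq^{e_1})\Delta_+(z^{-1})$. Permuting the variables gives
the identity for all $j$. For $f,g\in\mathcal{H}^W$ it follows that
\[
J\bigl(\Delta\,V_j(z)\,(T_jf)\,g\bigr)
=J\bigl(\Delta\,V_j(z^{-1})\,f\,(T_j^{-1}g)\bigr).
\]
Together with the same identity for $f$ and $g$ interchanged, this yields
$\langle Df,g\rangle=\langle f,Dg\rangle$. The theorem follows because
$E_\lambda\neq E_\mu$.
\end{proof}

Put $H_\lambda=\langle p_\lambda,p_\lambda\rangle$. Expanding the lower terms
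in the basis $\{p_\mu\}$, we see that
\begin{equation}\label{lead}
\langle c\,m_\lambda+\cdots,\;p_\lambda\rangle=c\,H_\lambda
\qquad(\lambda\in\Lambda).
\end{equation}

\section{Orthonormalization}\label{sec4}
The dual parameters are $\hat t_0=(u/q)^{1/2}$ and
$\hat t_r=t_0t_r/\hat t_0$ for $r=1,2,3$. Let $\hat C_\pm$ be obtained from
\eqref{C+}, \eqref{C-} by replacing $t_r$ with $\hat t_r$ and interchanging
$\tau$ and $\hat\tau$. The normalization constants of \cite{DS} are
$\cN(\lambda)=\hat C_-(\lambda)/\hat C_+(\lambda)$. Written out,
\begin{equation}\label{N}
\cN(\lambda)=\prod_\alpha
\frac{(t\hat\tau^\alpha,\,q\hat\tau^\alpha/t)_{\alpha\cdot\lambda}}
     {(\hat\tau^\alpha,\,q\hat\tau^\alpha)_{\alpha\cdot\lambda}}
\prod_j
\frac{(qt^{n-j},\,t^{n-j}u/q)_{\lambda_j}\prod_{r<s}(t^{n-j}t_rt_s)_{\lambda_j}}
     {(\hat\tau_j^2,\,q\hat\tau_j^2)_{2\lambda_j}},
\end{equation}
which is finite and nonzero for $\lambda\in\Lambda_N$.

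\begin{theorem}\label{norm}
Under condition \eqref{trunc},
\begin{equation}\label{normeq}
\langle p_\lambda,p_\lambda\rangle=\cN(\lambda)\,\langle1,1\rangle
\qquad(\lambda\in\Lambda_N),
\end{equation}
and
\begin{equation}\label{mass}
\langle 1,1\rangle=\prod_j\prod_{i=1}^N
\frac{\bigl(1-q^{-i}/(\tau_1\tau_j)\bigr)\bigl(1-q^{-i}t^{n-j}t_2t_3\bigr)}
     {(1-q^{-i}t_2/\tau_j)(1-q^{-i}t_3/\tau_j)}.
\end{equation}
\end{theorem}

The proof rests on two relations between norms. The first one changes the
parameters. Let $I\subset\{0,1,2,3\}$ contain $0$ and have $2+2\epsilon$
elements, where $\epsilon\in\{0,1\}$. A prime will indicate that an object
is formed with the parameters
\begin{equation}\label{prime}
t_r'=q^{1/2}t_r\quad(r\in I),\qquad t_r'=q^{-1/2}t_r\quad(r\notin I)
\end{equation}
and the same $q$, $t$ and $n$. Thus $\tau'=q^{1/2}\tau$. These parameters
are again generic. They satisfy \eqref{trunc} with $N'=N$ if $1\notin I$,
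and with $N'=N-1$ if $1\in I$; in the latter case we assume $N\geq1$. We
write $t_I=\prod_{r\in I}t_r$, $t'_{I^c}=\prod_{r\notin I}t_r'$, and
\[
[y]_\lambda=\prod_j(1-y\,t^{n-j}q^{\lambda_j}),\qquad [y]=[y]_0,
\]
so that
\begin{equation}\label{bracket}
\prod_j\frac{(qyt^{n-j})_{\lambda_j}}{(yt^{n-j})_{\lambda_j}}
=\frac{[y]_\lambda}{[y]} .
\end{equation}

\begin{proposition}\label{shift}
For all $\lambda\in\Lambda$,
\begin{equation}\label{shifteq}
[t_I]_\lambda\,H_{\lambda+\epsilon\omega}
=\kappa_I\,[t'_{I^c}]_{\lambda+\epsilon\omega}\,H'_\lambda,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_I=\prod_j\Bigl(1-\frac1{q\tau_1\tau_j}\Bigr)
\frac{\prod_{r\in I\setminus\{0\}}(1-t_r\tau_j)}
     {\prod_{r\notin I}\bigl(1-t_r/(q\tau_j)\bigr)} .
\end{equation}
\end{proposition}

This is proved by summation by parts in Appendix~\ref{appa}. Its case
$\lambda=0$ gives the starting values of the induction, as is checked in
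Appendix~\ref{appb}.

\begin{lemma}\label{start}
Formula \eqref{mass} holds, and $H_\omega=\cN(\omega)H_0$ if $N\geq1$.
\end{lemma}

The second relation changes the number of variables. It involves
substitutions $t_2=t^m/t_0$ with $m\in\mathbb{Z}$, so we first note that
these meet no poles. Up to monomials, every denominator in $p_\lambda$,
$\DqR(\nu)$, $\cN(\lambda)$ and \eqref{mass} is a product of nonzero Laurent
polynomials, each in $q$, $t$ and just one of the quantities $u$, $t_0$,
$t_0/t_2$, $t_0/t_3$. Each of these quantities remains transcendental over
$\mathbb{Q}(q,t)$ after the substitution. Hence Theorem~\ref{ortho},
formula \eqref{lead}, and any proven case of Theorem~\ref{norm} remain valid
when $t_0t_2=t^m$.

\begin{proposition}\label{face}
Let $n\geq2$ and $t_0t_2=1$. Mark with a bar the objects in $n-1$ variables
that are formed with the parameters $(tt_0,t_1,tt_2,t_3)$; these satisfy the
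truncation condition with the same $N$. Then, for $\lambda\in\bar\Lambda_N$,
\[
H_{(\lambda,0)}=\bar H_\lambda,\qquad \cN(\lambda,0)=\bar{\cN}(\lambda).
\]
\end{proposition}

\begin{proof}
The weight $\DqR(\nu)$ contains the factor
$(t_2\tau_n)_{\nu_n}=(1)_{\nu_n}$, so it vanishes unless $\nu_n=0$. Suppose
that $\nu_n=0$, and let $j<n$. The numbers $\tau_j$ and $\hat\tau_j$ are the
same with and without the bar. Since $\tau_n=t_0=1/t_2$, the two vectors
$\alpha=e_j\pm e_n$ contribute
\[
\frac{(t_0\tau_j,\,t_2\tau_j)_{\nu_j}}{(tt_0\tau_j,\,tt_2\tau_j)_{\nu_j}}
\ \text{ to }C_+,\qquad
\frac{\bigl(q\tau_j/(tt_0),\,q\tau_j/(tt_2)\bigr)_{\nu_j}}
     {(q\tau_j/t_0,\,q\tau_j/t_2)_{\nu_j}}
\ \text{ to }C_- .
\]
Their effect is to replace $t_0,t_2$ by $tt_0,tt_2$ in the products over $r$
in \eqref{C+} and \eqref{C-}. Thus
$C_\pm(\nu)=\bar C_\pm(\nu_1,\ldots,\nu_{n-1})$. The same computation
applies to $\hat C_\pm$, because $\hat t_0\hat t_2=1$ and the duals of the
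barred parameters are $(t\hat t_0,\hat t_1,t\hat t_2,\hat t_3)$. This proves
the claim about $\cN$.

It also shows that $\langle f,g\rangle$ is the barred form of the
restrictions of $f$ and $g$ to $z_n=t_0$. So, with respect to the barred
form, the polynomials
\[
f_\mu=p_{(\mu,0)}(z_1,\ldots,z_{n-1},t_0)\qquad(\mu\in\bar\Lambda)
\]
are mutually orthogonal and have squared norms $H_{(\mu,0)}$. Every exponent
that occurs in $p_{(\mu,0)}$ is lexicographically at most $(\mu,0)$. By the
symmetry $z_n\to1/z_n$, no exponent $(\mu,l)$ with $l\neq0$ can occur. Hence
$f_\mu=\bar m_\mu+\cdots$, and $\bar p_\lambda-f_\lambda$ is a combination
of the $f_\mu$ with $\mu$ lexicographically smaller than $\lambda$. The
pairing of $f_\lambda$ with $\bar p_\lambda$ therefore equals
$H_{(\lambda,0)}$. By \eqref{lead} it also equals $\bar H_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
Lemma~\ref{start} gives \eqref{mass}, so $H_0\neq0$. It remains to show that
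\[
R_\lambda=\frac{H_\lambda}{\cN(\lambda)H_0}\qquad(\lambda\in\Lambda_N)
\]
equals $1$. We use induction on $n+|\lambda|$, for all $N$ at once. The case
$\lambda=0$ is trivial.

\emph{The case $\lambda_n>0$.} Write $\lambda=\mu+\omega$ with
$\mu\in\Lambda_{N-1}$, and take $I=\{0,1,2,3\}$. Then \eqref{shifteq} reads
$[u]_\mu H_{\mu+\omega}=\kappa_I[q]_\mu H'_\mu$. Dividing by the case
$\mu=0$, we get
\[
\frac{H_{\mu+\omega}}{H_\omega}
=\frac{[q]_\mu\,[u]}{[q]\,[u]_\mu}\,\frac{H'_\mu}{H'_0}.
\]
Now apply $(y)_{m+l}=(y)_l\,(yq^l)_m$ to each factorial in
$\cN(\mu+\omega)/\cN(\omega)$. Since $\hat\tau'=q\hat\tau$ and
$t_r't_s'=qt_rt_s$, the result agrees with $\cN'(\mu)$ factor by factor,
except that it has $(q^2t^{n-j},\,t^{n-j}u)_{\mu_j}$ in place of
$(qt^{n-j},\,qt^{n-j}u)_{\mu_j}$. By \eqref{bracket},
\[
\frac{\cN(\mu+\omega)}{\cN(\omega)}
=\frac{[q]_\mu\,[u]}{[q]\,[u]_\mu}\,\cN'(\mu).
\]
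Hence $R_\lambda=R_\omega R'_\mu$. This equals $1$ by Lemma~\ref{start} and
the induction hypothesis.

\emph{The case $\lambda_n=0$, $\lambda\neq0$.} Here $n\geq2$. Take
$I=\{0,2\}$. Dividing \eqref{shifteq} by its case $\lambda=0$, we get
\[
\frac{H_\lambda}{H_0}
=\frac{[t_0t_2]\,[t_1t_3/q]_\lambda}{[t_0t_2]_\lambda\,[t_1t_3/q]}\,
\frac{H'_\lambda}{H'_0}.
\]
The shift \eqref{prime} now multiplies $t_0t_2$ by $q$ and divides $t_1t_3$
by $q$. It fixes $u$, $\hat\tau$ and the other four products $t_rt_s$. By
\eqref{N} and \eqref{bracket}, the first fraction on the right is therefore
$\cN(\lambda)/\cN'(\lambda)$. Hence $R_\lambda=R'_\lambda$.

Regard $R_\lambda$ as a rational function of $t_0$ over the field
$\mathbb{K}=\mathbb{Q}(q,\,t,\,t_2/t_0,\,t_0t_3)$. The shift fixes
$\mathbb{K}$ and multiplies $t_0$ by $q^{1/2}$. A rational function that is
invariant under this dilation takes some value infinitely often, so it is
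constant. Thus $R_\lambda\in\mathbb{K}$.

The substitution $t_2=1/t_0$ sends the generators of $\mathbb{K}$ to
$q,t,t_0^{-2},t_0t_3$. These are algebraically independent, so the
substitution is injective on $\mathbb{K}$. It therefore suffices to show
that $R_\lambda=1$ at $t_0t_2=1$. There $H_0\neq0$ by \eqref{mass}, and
$\cN(\lambda)\neq0$ by \eqref{N} because $\lambda_n=0$.
Proposition~\ref{face} gives
$R_\lambda=\bar R_{(\lambda_1,\ldots,\lambda_{n-1})}$. This equals $1$ by the
induction hypothesis for $n-1$ variables, specialized to
$\bar t_0\bar t_2=t^2$.
\end{proof}

\begin{remark}
The $p_\lambda$ with $\lambda\in\Lambda_N$ are orthogonal, have nonzero
squared norms, and are as numerous as the grid points. So they restrict to a
basis of the functions on the grid. Since the weights are nonzero,
Theorem~\ref{ortho} then forces every $p_\lambda$ with
$\lambda\notin\Lambda_N$ to vanish on the grid. These facts, also found in
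\cite{DS}, were not needed in the proof.
\end{remark}

\begin{remark}
The norm formula for Koornwinder's continuous measure, relative to the unit
polynomial, is a consequence of Theorem~\ref{norm}. Indeed, by orthogonality
that ratio of squared norms is the coefficient of $p_0$ in the expansion of
$p_\lambda^2$. This coefficient is a rational function of the parameters,
with a denominator involving only $q,t,u$. By Theorems~\ref{ortho} and
\ref{norm} it equals $\cN(\lambda)$ on the hypersurface \eqref{trunc} for
every $N\geq\lambda_1$. It therefore equals $\cN(\lambda)$ identically.
\end{remark}

\appendix
\section{Proof of the shift relation}\label{appa}
Here we prove Proposition~\ref{shift}. Following Rains \cite{R2}, put
\begin{equation}\label{Adef}
A(z)=z^{-\epsilon\omega}\,\frac{\Delta'_+(q^{1/2}z)}{\Delta_+(z)},\qquad
B(z)=z^{\epsilon\omega}\,\frac{\Delta_+(q^{1/2}z)}{\Delta'_+(z)}.
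\end{equation}
By \eqref{Delta+} and \eqref{prime},
\begin{equation}\label{A}
A(z)=\prod_j\frac{\prod_{r\in I}(1-t_rz_j)}{z_j^{\epsilon}(1-z_j^2)}
\prod_{j<k}\frac{1-tz_jz_k}{1-z_jz_k},
\end{equation}
and $B$ is given by the same formula with $(I,t_r,\epsilon)$ replaced by
$(I^c,t'_r,-\epsilon)$. For $\sigma\in\{\pm1\}^n$ write
$\sigma z=(z_1^{\sigma_1},\ldots,z_n^{\sigma_n})$, and define
\[
(S_Af)(z)=\sum_{\sigma}A(\sigma z)f(zq^{\sigma/2}),\qquad
(S_Bf)(z)=\sum_{\sigma}B(\sigma z)f(zq^{\sigma/2}).
\]
We need the leading terms of these operators, and their adjointness.

\begin{lemma}\label{tri}
The operators $S_A$ and $S_B$ preserve $\mathcal{H}^W$. For
$\lambda\in\Lambda$,
\begin{align*}
S_A(m_\lambda+\cdots)
&=q^{-|\lambda|/2}\,[t_I]_\lambda\;m_{\lambda+\epsilon\omega}+\cdots,\\
S_B(m_{\lambda+\epsilon\omega}+\cdots)
&=q^{-(|\lambda|+\epsilon n)/2}\,[t'_{I^c}]_{\lambda+\epsilon\omega}\;
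m_\lambda+\cdots.
\end{align*}
\end{lemma}

\begin{proof}
Let $f\in\mathcal{H}^W$. Then $S_Af$ is $W$-invariant, since it is the sum
over all inversions of the permutation invariant function
$A(z)f(q^{1/2}z)$. Its product with the Weyl denominator
$\prod_j(z_j-z_j^{-1})\prod_{j<k}(z_j+z_j^{-1}-z_k-z_k^{-1})$ is an
anti-invariant Laurent polynomial, and hence divisible by that denominator.
So $S_Af\in\mathcal{H}^W$.

Now let $f=m_\lambda+\cdots$. We compute the lexicographically leading term
of each summand, the leading term of a quotient being the quotient of the
leading terms. For $f(zq^{\sigma/2})$ it is
$q^{\sigma\cdot\lambda/2}z^\lambda$. In $A(\sigma z)$, group the $j$th factor
of \eqref{A} with the $n-j$ factors indexed by $(j,k)$, $k>j$. As
$|I|=2+2\epsilon$, this group has leading term $-t_It^{n-j}z_j^\epsilon$ if
$\sigma_j=1$, and $z_j^\epsilon$ if $\sigma_j=-1$. Summing over $\sigma$
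gives
\[
z^{\lambda+\epsilon\omega}\prod_j
\bigl(q^{-\lambda_j/2}-t_It^{n-j}q^{\lambda_j/2}\bigr)
=q^{-|\lambda|/2}[t_I]_\lambda\,z^{\lambda+\epsilon\omega}.
\]
Since $|I^c|=2-2\epsilon$, the same argument applies to $S_B$.
\end{proof}

The constant in the next lemma comes from two telescoping products. If
$x_j=t^{n-j}x_n$ for all $j$, then $tx_k=x_{k-1}$ and $x_j/t=x_{j+1}$. Hence,
for any function $\phi$ that is nonzero at the points $x_jx_k$,
\begin{subequations}
\begin{align}
\prod_j\frac1{\phi(x_j^2)}\prod_{j<k}\frac{\phi(tx_jx_k)}{\phi(x_jx_k)}
&=\prod_j\frac1{\phi(x_jx_n)},\label{tel1}\\
\prod_j\frac1{\phi(x_j^2)}\prod_{j<k}\frac{\phi(x_jx_k/t)}{\phi(x_jx_k)}
&=\prod_j\frac1{\phi(x_1x_j)}.\label{tel2}
\end{align}
\end{subequations}

\begin{lemma}\label{adj}
For $f,g\in\mathcal{H}^W$ we have
$\langle S_Af,g\rangle=q^{\epsilon n/2}\kappa_I\,\langle f,S_Bg\rangle'$.
\end{lemma}

\begin{proof}
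For every $\sigma$ we claim that
\begin{equation}\label{pearson}
\Delta(z)A(\sigma z)=q^{\epsilon n/2}\,\Delta'(y)B(\sigma y^{-1}),
\qquad y=zq^{\sigma/2}.
\end{equation}
For $\sigma=\omega$, both sides equal
$z^{-\epsilon\omega}\Delta'_+(y)\Delta_+(z^{-1})$ by \eqref{Adef}. The
general case follows on replacing $z$ by $\sigma z$, since $\Delta$ and
$\Delta'$ are $W$-invariant.

Apply \eqref{tel1} with $x=\tau$ and $\phi(\xi)=1-\xi$, and \eqref{tel2}
with $x=\tau'$ and $\phi(\xi)=1-1/\xi$. This gives
\begin{align*}
A(\tau)&=\tau^{-\epsilon\omega}\prod_j
\frac{\prod_{r\in I}(1-t_r\tau_j)}{1-t_0\tau_j},\\
B({\tau'}^{-1})&=q^{-\epsilon n/2}\,\tau^{-\epsilon\omega}\prod_j
\frac{\prod_{r\notin I}\bigl(1-t_r/(q\tau_j)\bigr)}{1-1/(q\tau_1\tau_j)}.
\end{align*}
By \eqref{pearson} with $\sigma=\omega$, the quotient
$\Delta'(q^{1/2}x)/\Delta(x)$ is thus rational in $x$ and regular at
$x=\tau$, with value $\kappa_I$.

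Fix $\sigma$ and put
\begin{align*}
F_\sigma(z)&=\Delta(z)A(\sigma z)\,f(zq^{\sigma/2})\,g(z),\\
G_\sigma(y)&=\Delta'(y)B(\sigma y^{-1})\,f(y)\,g(yq^{-\sigma/2}).
\end{align*}
By genericity, $A(\sigma z)$ is regular on $\tau q^{\mathbb{Z}^n}$ and
$B(\sigma y^{-1})$ is regular on $\tau'q^{\mathbb{Z}^n}$, so \eqref{J}
applies to both functions. Let $x'=q^{1/2}x$ and
$\nu'=\nu+(\sigma-\omega)/2$. Then \eqref{pearson} gives
\[
\frac{F_\sigma(xq^\nu)}{\Delta(x)}
=q^{\epsilon n/2}\,\frac{\Delta'(x')}{\Delta(x)}\,
\frac{G_\sigma(x'q^{\nu'})}{\Delta'(x')}.
\]
The map $\nu\mapsto\nu'$ is a bijection of $\mathbb{Z}^n$. Setting $x=\tau$
and summing over $\nu$, we obtain
$J(F_\sigma)=q^{\epsilon n/2}\kappa_IJ'(G_\sigma)$. Summation over $\sigma$
proves the lemma.
\end{proof}

Finally, take $f=p'_\lambda$ and $g=p_{\lambda+\epsilon\omega}$ in
Lemma~\ref{adj}, and evaluate both sides with Lemma~\ref{tri} and
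\eqref{lead}. The powers of $q$ cancel, and what remains is
\eqref{shifteq}. This proves Proposition~\ref{shift}.

\section{Computation of the initial norms}\label{appb}
Here we deduce Lemma~\ref{start} from the case $\lambda=0$ of
Proposition~\ref{shift}.

For $N=0$ both sides of \eqref{mass} equal $1$. Let $N\geq1$ and take
$I=\{0,1\}$. After cancelling the nonzero factor $[t_0t_1]$, relation
\eqref{shifteq} becomes
\[
H_0=H_0'\prod_j
\frac{\bigl(1-q^{-1}/(\tau_1\tau_j)\bigr)\bigl(1-q^{-1}t^{n-j}t_2t_3\bigr)}
     {(1-q^{-1}t_2/\tau_j)(1-q^{-1}t_3/\tau_j)}.
\]
This shift lowers $N$ by one, and it divides each of $1/(\tau_1\tau_j)$,
$t_2t_3$, $t_2/\tau_j$ and $t_3/\tau_j$ by $q$. So \eqref{mass} follows by
induction on $N$.

Next take $I=\{0,1,2,3\}$. Relation \eqref{shifteq} becomes
\begin{equation}\label{Homega}
[u]\,H_\omega=[q]\,[t_0t_1]\,[t_0t_2]\,[t_0t_3]\,H_0'\,
\prod_j\Bigl(1-\frac1{q\tau_1\tau_j}\Bigr).
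\end{equation}
For this shift, $H_0'$ is given by \eqref{mass} with different ranges for
$i$. They are $2\leq i\leq N$ and $0\leq i\leq N-2$ in the first and second
factors of the numerator, and $1\leq i\leq N-1$ in the denominator. By
\eqref{trunc} we have $q^{-N}t_r/\tau_j=t^{j-1}t_1t_r$ and
$q^{-N}t_2t_3=t^{n-1}u$. Therefore
\[
\frac{H_0'}{H_0}\prod_j\Bigl(1-\frac1{q\tau_1\tau_j}\Bigr)
=\frac{[t_1t_2]\,[t_1t_3]\,[t_2t_3]}{[t^{n-1}u]\,[qt^{n-1}u]},
\]
and \eqref{Homega} gives
\[
\frac{H_\omega}{H_0}
=\frac{[q]\prod_{r<s}[t_rt_s]}{[u]\,[t^{n-1}u]\,[qt^{n-1}u]}.
\]

In formula \eqref{N} for $\cN(\omega)$, only the vectors $\alpha=e_j+e_k$
contribute to the first product. Take $x=\hat\tau$, and apply \eqref{tel1}
with $\phi(\xi)=(\xi)_2$ and \eqref{tel2} with $\phi(\xi)=(q\xi)_2$. We find
\[
\cN(\omega)
=\frac{[q]\,[u/q]\prod_{r<s}[t_rt_s]}
      {\prod_j(\hat\tau_j\hat\tau_n,\,q\hat\tau_1\hat\tau_j)_2}
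=\frac{[q]\,[u/q]\prod_{r<s}[t_rt_s]}
      {[u/q]\,[u]\,[t^{n-1}u]\,[qt^{n-1}u]}
=\frac{H_\omega}{H_0}.
\]
This proves Lemma~\ref{start}.

\end{document}
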